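\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Cloning Voronoi Diagrams from Labels Alone,\\ in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to copy the Voronoi diagram of $n$ hidden sites in $\R^d$, with $L$-bit coordinates, when a query reveals only one of the following:
\begin{enumerate}
\item the label of a nearest site
\item the distance to a nearest site, to within a factor $c$.
\end{enumerate}
We show that labels suffice to clone every such diagram exactly, in randomized time polynomial in $n$, $d$, and $L$. If no four sites lie on a circle, then $O(nd(L+\log d))$ queries are enough, which is optimal up to logarithmic factors. For approximate distances the complexity is $c^d$, up to factors polynomial in $n$, $d$, $L$, and $c$. This answers a question of Dickerson, Eppstein, and Goodrich. Our label-only algorithm rests on a new geometric fact: although a Voronoi cell may have exponentially many faces, its intersection with the flat of possible positions of its site has at most $n$.
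\end{abstract}

\section{Introduction}

A nearest-neighbor service, such as a vector database or a vector quantizer, seems to have two defenses against being copied. It can withhold coordinates and distances, and return only an identifier. And its data typically lie in a space of high dimension, where the Voronoi diagram is far too complex to inspect and a cell can occupy an exponentially small part of the space. We show that these defenses, even together, do not rule out exact copying in polynomial time.

We work in the data-cloning framework of Goodrich~\cite{G}, which Dickerson, Eppstein, and Goodrich~\cite{DEG} applied to planar Voronoi diagrams. A data owner, Alice, holds a set $S$ of $n$ sites with distinct labels. A querier, Bob, sends her points, and wants to determine the labeled Voronoi diagram $V(S)$. Alice might respond to a point with
\begin{enumerate}
\item the location of a nearest site,
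\item its label and its distance,
\item its label alone, or
\item its distance alone, to within a factor $c\ge1$.
\end{enumerate}
The first three types are those of~\cite{DEG}, and the fourth is the subject of the open problem posed there. We are concerned with Types~3 and~4.

Throughout, $d\ge2$ is part of the input and $S\subseteq\{0,\dots,2^L-1\}^d$. Bob knows $d$, $L$, and a bound $N\ge\max(n,2)$. He can always take $N=2^{dL}$, so we assume $N\le2^{dL}$. He may query any rational point of $\R^d$, and Alice may break ties adversarially. To \emph{clone} $V(S)$ is to output every label together with the facet inequalities of its cell.

Two features of this model are needed. With arbitrary real coordinates, no finite number of labels determines $V(S)$~\cite{DEG}. And if queries are confined to a ball containing the sites, then $2^{\Omega(d)}$ of them may be required, even with Type-1 responses and $n=2$~\cite{BS}.

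\subsection{Related Work}

In the plane, Dickerson {\it et al.}~\cite{DEG} clone $V(S)$ with $O(n)$ queries of Type~1 or~2, and approximate it with $O(n\log(1/\epsilon))$ queries of Type~3. Liu {\it et al.}~\cite{Liu} also infer planar cells and site locations from labels.

In higher dimensions the diagram can have $n^{\Omega(d)}$ vertices, so methods that verify every vertex, as in the polytope probing of Dobkin {\it et al.}~\cite{DEY}, take exponential time. For Type-1 responses in a compact domain, Har-Peled {\it et al.}~\cite{HKMR} use $O(n)$ queries for fixed $d$, and Black and So~\cite{BS} show that the worst-case bound is $n2^{\Theta(d)}$. Black and So ask about efficient algorithms and about inexact oracles. Related results for the sphere and the Boolean cube appear in~\cite{PW,BRS}. Moran and Nesterova~\cite{MN} study the recovery of a single point from approximate distances.

Type-3 queries are membership queries to a convex partition. Goldberg and Marmolejo-Coss\'io~\cite{GM} learn such partitions with polynomially many queries when the dimension or the number of cells is constant. Letchford {\it et al.}~\cite{LCM} find a point of each cell by sampling, at a cost that depends on the volume of the smallest cell. We borrow their idea of querying the overlap of two overestimated cells, along with the standard recovery of a facet by binary search (see also~\cite{GK}). The difficulty that remains is to find every label, and to know when none is left.

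Recovering the sites from a \emph{given} diagram, by reflecting them across its facets, is classical~\cite{AB,H}. The solution need not be unique. Manecke and Sanyal~\cite{MS} study the space of solutions for sites on a sphere, which they call the inscribed cone. They show that its dimension is at most $d$, and at most $1$ for simplicial polytopes.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is that Type-3 queries clone any $V(S)$ exactly, in polynomial time, with
\[
O\bigl(nd(L+\log d)+n^2\log N\bigr)
\]
queries. No general position is assumed. If no four sites lie on a circle, the second term disappears, and the first nearly matches a lower bound of $\Omega(ndL/\log n)$. The algorithm also recovers $S$ itself whenever $V(S)$ determines it.

To find new labels, Bob would like to search outward from the sites he already knows. But he may be unable to locate those sites, even in principle. He knows only a flat containing each one. We show that this flat meets the site's cell in a polyhedron with at most $n$ faces, which lets him search from all possible positions at once. It follows, too, that a diagram with $n$ cells determines its sites up to $\log_2n$ nontrivial degrees of freedom.

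For Type-4 queries, we recover $S$ in $c^d\cdot\poly(N,d,L)$ time, and we show that $\Omega(c^{d-1})$ queries are necessary (Theorems~\ref{thm:approx} and~\ref{thm:approxlb}). So in high dimensions a constant-factor error in distances protects Alice's data, while exact labels do not.

\section{Slices of a Voronoi Cell}\label{sec:slices}

We write $s_i$ for the site with label $i$, and put
\[
\ell_{ij}(x)=|x-s_j|^2-|x-s_i|^2 .
\]
This affine function vanishes on the bisector of $s_i$ and $s_j$. For a set $Z$ of labels, let $V(Z)$ be the diagram of the corresponding sites. Its cells are
\[
C_i=C_i(Z)=\{x:\ell_{ij}(x)\ge0\text{ for all }j\in Z\}.
\]
We reserve $V_i$ for the cell of $s_i$ in $V(S)$. Two labels are \emph{adjacent} if their cells share a facet. Faces are nonempty, and a polyhedron is a face of itself. In this section $Z$ is fixed, $m=|Z|$, and the coordinates may be any real numbers.

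\paragraph{Flexes.}
Let $R_{ij}$ be the linear reflection that negates $s_j-s_i$. A \emph{flex} is a tuple $u=(u_i)_{i\in Z}$ of vectors with $u_j=R_{ij}u_i$ for all adjacent $i,j$. Adjacent sites are mirror images in their common facet, so two site sets with the same labeled diagram differ by a flex. The flexes form a vector space $U$. The adjacency graph is connected, so a flex is determined by any one component, and
\begin{equation}\label{eq:inner}
\ip{u_i}{w_i}=\ip{u_j}{w_j}\qquad\text{for all }u,w\in U\text{ and }i,j\in Z.
\end{equation}
Let $U_i=\{u_i:u\in U\}$, and call $A_i=s_i+U_i$ the \emph{site flat} of $i$.

Let $K$ be the space of vectors orthogonal to all differences $s_j-s_i$ with $i,j\in Z$. It is the lineality space of every cell. The constant flexes are exactly those with value in $K$, and we call them \emph{trivial}. We put $k=\dim U-\dim K$.

\paragraph{The Cells Around a Point.}
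For $x\in\R^d$, let $Z(x)=\{j:x\in C_j\}$, and let $W(x)$ be the space of vectors orthogonal to all $s_j-s_l$ with $j,l\in Z(x)$. For each $j\in Z(x)$, the following are equivalent: $v\in W(x)$; both points $x\pm\epsilon v$ lie in $C_j$ for small $\epsilon$; and $v$ is parallel to every facet of $C_j$ that contains $x$.

A generic segment in a small ball around $x$ shows that any two cells containing $x$ are linked through facets containing $x$. The reflections of these facets fix $W(x)$. Hence, for every flex $u$,
\begin{equation}\label{eq:local}
\text{if $u_j\in W(x)$ for some $j\in Z(x)$, then $u_l=u_j$ for all $l\in Z(x)$.}
\end{equation}
The next lemma says that a single cell, playing the role of the cell opposite $C_i$ at $x$, witnesses the converse. Its proof adapts the classical argument that composing with a reflection changes a fixed space by one dimension~\cite{Sch}.

\begin{lemma}\label{lem:opposite}
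For every $x\in C_i$ there is a $j\in Z(x)$ such that every flex $u$ with $u_j=u_i$ has $u_i\in W(x)$.
\end{lemma}
\begin{proof}
For $l\in Z(x)$ let $E_l=\{u\in U:u_l=u_i\}$, and choose $j\in Z(x)$ to minimize $\dim E_j$. Suppose that $u\in E_j$ and $u_j=u_i\notin W(x)$. Then some facet $C_j\cap C_l$ containing $x$ has a unit normal $\nu$ with $\ip{\nu}{u_j}\ne0$. Thus $u_l\ne u_j$, so $u\notin E_l$.

Now let $w\in E_l$, so that $w_i=w_l=w_j-2\ip{\nu}{w_j}\nu$. Taking inner products with $u_i=u_j$ gives
\[
\ip{u_i}{w_i}=\ip{u_j}{w_j}-2\ip{\nu}{w_j}\ip{\nu}{u_j}.
\]
By~\eqref{eq:inner}, $\ip{\nu}{w_j}=0$, and therefore $w_j=w_i$. So $E_l$ is a proper subspace of $E_j$, contrary to the choice of $j$.
\end{proof}

A \emph{slice} of $C_i$ is its intersection with a translate of $U_i$. A \emph{section} of $C_i$ is a set $(A_i+\R\theta)\cap C_i$, for a vector $\theta$.

\begin{theorem}\label{thm:slice}
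Every face of a slice of $C_i$ is the intersection of that slice with a single cell $C_j$. Hence a slice has at most $m$ faces. A section has at most $3m$ faces.
\end{theorem}
\begin{proof}
Let $F$ be a face of a slice $P$, let $x$ be in the relative interior of $F$, and take $j$ from Lemma~\ref{lem:opposite}. Since $C_i\cap C_j$ is a face of $C_i$, the set $P\cap C_j$ is a face of $P$. It contains $x$, so it contains $F$.

Conversely, let $y\in P\cap C_j$, and write $y-x=u_i$ for a flex $u$. The midpoint $z$ of $x$ and $y$ has $i,j\in Z(z)$ and $u_i\in W(z)$. By~\eqref{eq:local}, $u_j=u_i$, so the lemma gives $u_i\in W(x)$. The segment from $y$ to $x$ therefore extends beyond $x$ within $P$. As $F$ is a face containing $x$, we get $y\in F$.

Now let $\Sigma$ be a section. If $\theta\in U_i$ it is a slice. Otherwise, call the coefficient of $\theta$ the \emph{height} of a point of $\Sigma$. The level sets of the height are slices. Let $F$ be a face of $\Sigma$, let $x$ be in its relative interior, and let $P$ be the level set through $x$. By the first part, $F\cap P=\Phi\cap P$, where $\Phi=\Sigma\cap C_j$ for some $j$. The face $\Phi$ contains $x$, and hence $F$.

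If $\Phi$ has points strictly above and strictly below $P$, then $P$ meets the relative interior of $\Phi$. Then so does $F$, and $F=\Phi$. If not, then $\Phi\cap P$ is the set of highest or of lowest points of $\Phi$. This set is a face that contains $x$ and lies in $F$, so it equals $F$. Each $j$ thus accounts for at most three faces.
\end{proof}

\begin{corollary}\label{cor:log}
We have $k\le\log_2m$. In particular, the inscribed cone of a polytope with $m$ vertices has dimension at most $\log_2m$.
\end{corollary}
\begin{proof}
Since $s_i$ is interior to $C_i$, the slice $A_i\cap C_i$ is, modulo $K$, a pointed polyhedron of dimension $k$. At least $2^k$ faces contain any one of its vertices. For sites on a sphere about the origin, $V(Z)$ is the normal fan of their convex hull, which gives the second statement.
\end{proof}

The vertices of a $k$-dimensional box show that this is tight. Without concyclic sites, sections are much simpler. The argument parallels the simplicial case of~\cite{MS}.

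\begin{lemma}\label{lem:generic}
If no four sites lie on a circle, every section has at most four faces.
\end{lemma}
\begin{proof}
This is clear if the sites are collinear or if $k=0$, since a section then has dimension at most $1$ modulo $K$. Otherwise, consider the Delaunay subdivision, whose $2$-faces are all triangles. For a flex $u$ and a Delaunay edge $jl$ we have $u_j-u_l=\alpha_{jl}(s_j-s_l)$ for some scalar $\alpha_{jl}$. Summing around a triangle shows that its three scalars agree. The edges are connected through the $2$-faces, so there is one common value $\alpha$, which vanishes only for trivial flexes.

Thus $k=1$, and taking $\alpha=1$ gives a flex of the form $u_j=s_j-o$. By~\eqref{eq:inner}, the point $o$ is equidistant from all the sites. So $C_i$ is a cone with apex $o\in A_i$, and a section is a cone of dimension at most $2$ modulo $K$.
\end{proof}

\section{Random Rays}

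Random rays from the sites have been used to approximate Delaunay graphs~\cite{Spoke}. We need to know that a few rays per site connect all of $S$.

Let $\nxt(i,\theta)$ be the label of the cell of $V(S)$ that the ray from $s_i$ in direction $\theta$ enters on leaving $V_i$. It is the $j$ that maximizes $\ip{\theta}{s_j-s_i}/|s_j-s_i|^2$, provided the maximum is positive, and otherwise it is undefined. For almost all $\theta$ there are no ties. For a uniformly random direction $\theta$, put $w_{ij}=\Pr[\nxt(i,\theta)=j]$, and let $w(Z)=\sum_{i\in Z,\,j\notin Z}w_{ij}$.

\begin{lemma}\label{lem:cut}
We have $w_{ij}=w_{ji}$, and $w(Z)\ge1/2$ for every nonempty proper subset $Z$ of the labels.
\end{lemma}
\begin{proof}
The number $w_{ij}$ is the normalized solid angle of $V_i\cap V_j$ seen from $s_i$. Reflection in the bisector fixes this set and exchanges $s_i$ with $s_j$, which proves the symmetry.

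For generic $\theta$, each arc $i\to\nxt(i,\theta)$ increases the inner product of the site with $\theta$, and only the site maximizing this inner product has no arc. So the arcs form a spanning tree, and some arc joins $Z$ to its complement in one direction or the other. Taking expectations gives $2w(Z)\ge1$.
\end{proof}

From now on let
\[
b=L+\lceil\log_2d\rceil+1,\qquad M=2^{db}\ge N .
\]
Each $\ell_{ij}$ has integer coefficients of absolute value at most $2^{2b}$, and its gradient has length at most $2^b$. The expressions $M^{O(1)}$ and $M^{-O(1)}$ stand for powers of $M$ whose exponents are absolute constants.

\begin{lemma}\label{lem:rays}
There is a constant $\lambda$ with the following property. Bob can draw, independently for each label, $T=\lceil20\ln N\rceil$ integer vectors of length at most $M^{O(1)}$, so that the following holds with probability at least $1-1/(2N)$. For every nonempty proper subset $Z$ of the labels there are $i\in Z$, $h\notin Z$, a vector $\theta$ drawn for $i$, and a point
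\[
y\in(s_i+\R\theta)\cap C_i(Z)\quad\text{with}\quad|y|\le M^\lambda,\quad\ell_{ih}(y)\le-M^{-\lambda}.
\]
\end{lemma}
\begin{proof}
First draw standard Gaussian vectors. The probability that no $i\in Z$ has a vector $\theta$ with $\nxt(i,\theta)$ defined and outside $Z$ is at most $e^{-Tw(Z)}$. Karger and Stein~\cite{KS} show that, for each integer $\alpha\ge1$, a connected weighted graph on $n$ vertices has at most $n^{2\alpha}$ cuts of weight at most $\alpha$ times the minimum. By Lemma~\ref{lem:cut}, at most $2n^{2r+2}$ sets $Z$ have $r/2\le w(Z)<(r+1)/2$, and only $r\ge1$ occurs. So the probability that some $Z$ fails is at most $\sum_{r\ge1}2N^{2r+2-10r}\le1/(4N)$.

The value of $\nxt(i,\theta)$ depends only on the signs of at most $n^2$ nonzero linear forms in $\theta$. For a unit vector $e$ we have $\Pr[|\ip{e}{\theta}|\le\epsilon]\le\epsilon$. So, except with probability $1/(4N)$, all $nT$ vectors have length at most $M^{O(1)}$ and can be rounded to multiples of $M^{-O(1)}$ with all these signs preserved. Bob rounds them and scales them to integer vectors.

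Suppose that $\nxt(i,\theta)=h\notin Z$. If the ray $s_i+t\theta$ meets the bisector of $s_i$ and $s_j$, it does so at $t_j=|s_j-s_i|^2/(2\ip{\theta}{s_j-s_i})$. These fractions have numerators and denominators at most $M^{O(1)}$, and $t_h$ is strictly the smallest. Taking $t=t_h+M^{-O(1)}$ gives the point $y$.
\end{proof}

\section{Label-Only Query Probes}

\paragraph{Overview of Our Algorithm.}
Bob keeps a set $Z$ of known labels, and learns $V(Z)$ together with its site flats. By Lemma~\ref{lem:rays}, if a label is missing, then some random line through a known site $s_i$ has a point of $C_i(Z)$ that is closer to a missing site. Bob cannot find this line, but he can compute the section that contains it. The points closer to the missing site form a halfspace, so it is enough to test the corners of the section. By Theorem~\ref{thm:slice} there are few of them. Each failed test yields a new bisector, and this can happen fewer than $2n$ times.

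\paragraph{Probes and Witnesses.}
A \emph{witness} for label $i$ is a ball contained in $V_i$ whose center has norm at most $M^{O(1)}$. Bob gets his first witness by querying $(\epsilon,\epsilon^2,\dots,\epsilon^d)$ with $\epsilon=2^{-2b-1}$. No $\ell_{ij}$ with $i\ne j$ vanishes there, so this point is at distance at least $\epsilon^d2^{-b}$ from every bisector.

To \emph{probe} a ball is to query a random point $x$ from a sufficiently fine grid in its interior. Every ball that we probe has radius at least $M^{-O(1)}$ and lies within distance $M^{O(1)}$ of the origin. The following lemma is a careful binary search, and we prove it in the appendix.

\begin{lemma}\label{lem:bisector}
Fix any constant $\lambda'$. With probability at least $1-M^{-\lambda'}$, the point $x$ of a probe has the following property for every label $i$ for which Bob holds a witness, of radius $2^{-\beta}$ say, where $\beta\ge1$. If the response at $x$ is not $i$, then with $O(db+\log\beta)$ queries and in time polynomial in $d,b,\beta$, Bob finds
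\begin{itemize}
\item a label $j$, adjacent to $i$ in $V(S)$, with $\ell_{ij}(x)\le0$,
\item the exact bisector of $s_i$ and $s_j$, and
\item a witness for $j$ of radius $2^{-\beta-O(db)}$.
\end{itemize}
\end{lemma}

Each label keeps its first witness. Hence $\beta=O(ndb)$ throughout, and each use of the lemma costs $O(db)$ queries.

\paragraph{What Bob Knows.}
Bob maintains a connected graph $H$ on $Z$, with an edge for each bisector found by Lemma~\ref{lem:bisector}. Let $\mathcal A$ be the affine space of tuples $(t_i)_{i\in Z}$ such that, for each edge $ij$ of $H$, the points $t_i$ and $t_j$ are mirror images in that bisector. The true sites form one such tuple.

A pair $i\ne j$ in $Z$ is \emph{settled} if there is one hyperplane in which $t_i$ and $t_j$ are mirror images for all $t\in\mathcal A$. This hyperplane must be the true bisector. To test a pair, Bob takes the bisector of $t_i$ and $t_j$ for any $t\in\mathcal A$ with $t_i\ne t_j$, and checks it on an affine basis of $\mathcal A$. The witness for $i$ tells him which side contains $s_i$. So he can compute
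\[
P_i=\{x:\ell_{ij}(x)\ge0\text{ for all settled pairs }i,j\}\ \supseteq\ C_i(Z)\ \supseteq\ V_i .
\]
We write bisectors with primitive integer normals, so their coefficients have $O(b)$ bits. By Cramer's rule, any full-dimensional polyhedron bounded by bisectors contains a ball of radius $M^{-O(1)}$ within distance $M^{O(1)}$ of the origin. Linear programming finds such a ball, which we call \emph{central}.

A probe of a ball in $P_i$ \emph{fails for $i$} if the response is not $i$. Bob then applies Lemma~\ref{lem:bisector} and adds the edge $ij$ to $H$.

\begin{lemma}\label{lem:progress}
At most $2(n-1)$ probes fail.
\end{lemma}
\begin{proof}
The point $x$ is interior to $P_i$ and $\ell_{ij}(x)\le0$. So either $j$ is a new label, and $\dim\mathcal A$ is unchanged, or the pair $i,j$ was unsettled, and $\dim\mathcal A$ drops. The dimension starts at $d$. It never falls below $d-(n-1)$, because translating $S$ orthogonally to its affine hull preserves all bisectors.
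\end{proof}

\paragraph{The Algorithm.}
When a label $i$ joins $Z$, Bob draws its $T$ vectors $\theta$ as in Lemma~\ref{lem:rays}, and marks each pair $(i,\theta)$ as unfinished. He runs the following steps, returning to Step~1 after every failed probe.

\medskip\noindent\emph{Step 1: separate the cells.}
If two polyhedra $P_i$ and $P_j$ share an interior point, Bob probes a central ball of $P_i\cap P_j$. The probe fails for at least one of $i$ and $j$, and he uses that one.

Suppose instead that the interiors are disjoint. Since the cells $C_i\subseteq P_i$ cover $\R^d$, we have $P_i=C_i$ for all $i$. Different sites have different bisectors with $s_i$, so every adjacent pair of $V(Z)$ is settled. Conversely, each edge of $H$ is an adjacent pair of $V(S)$, and hence of $V(Z)$. Therefore the direction space of $\mathcal A$ is exactly $U$. Bob now knows $K$ and each site flat $A_i=\{t_i:t\in\mathcal A\}$.

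\medskip\noindent\emph{Step 2: check the affine hull.}
Bob computes a basis of $K$ consisting of integer vectors of length at most $M^{O(1)}$, and a central ball of one cell $C_i$. For each basis vector $v$, he probes the translates of this ball by $\pm Xv$, where $X$ is a sufficiently large power of $M$. These translates lie in $C_i$.

If some $\ell_{ih}$ is not constant along $K$, then its slope along some $v$ is a nonzero integer, and one of the probes fails. So if none fails, then all differences of sites of $S$ are orthogonal to $K$.

\medskip\noindent\emph{Step 3: check the sections.}
Bob handles each unfinished pair $(i,\theta)$ in turn. Let $g_1,\dots,g_q$ be the primitive outer normals of the facets of $C_i$, and set
\[
\Sigma=(A_i+\R\theta)\cap C_i,\qquad
Q=\Bigl\{x\in\Sigma\cap K^\perp:\ \textstyle\sum_r\ip{g_r}{x}\ge-M^{\lambda+2}\Bigr\}.
\]
On $Q$, each $\ip{g_r}{x}$ is at most $2^{2b}$, and their sum is bounded below. So each has absolute value at most $M^{O(1)}$. The $g_r$ span $K^\perp$, so by Cramer's rule $Q$ is a polytope within distance $M^{O(1)}$ of the origin.

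For each vertex $v$ of $Q$, Bob shrinks a central ball of $C_i$ toward $v$, by a factor $M^{-O(1)}$, so that it lies within $M^{-\lambda-1}$ of $v$. The shrunken ball is still in $C_i$, and he probes it. If none of these probes fails, he marks $(i,\theta)$ as finished, permanently.

\medskip
When all pairs are finished, Bob outputs the cells $C_i$.

\paragraph{Correctness and Complexity.}
Assume that the conclusions of Lemmas~\ref{lem:rays} and~\ref{lem:bisector} hold throughout. Suppose that the final set $Z$ omits a label, and take $i,h,\theta,y$ from Lemma~\ref{lem:rays}. Consider the moment at which $(i,\theta)$ was finished. The cell $C_i$ at that moment contained the final one, and $s_i\in A_i$, so $y\in\Sigma$.

The section $\Sigma$ is invariant under translation by $K$, and by Step~2 so is $\ell_{ih}$. Since $|\sum_rg_r|\le M^2$, the projection of $y$ to $K^\perp$ lies in $Q$. Hence some vertex $v$ of $Q$ has $\ell_{ih}(v)\le-M^{-\lambda}$. Then $\ell_{ih}$ is negative on the whole ball probed for $v$, so that probe failed, a contradiction. Thus $Z$ contains every label, and the output is $V(S)$.

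Let $\phi$ be the largest number of faces of any section encountered. Each vertex of $Q$ is a vertex of $\Sigma\cap K^\perp$, or the point where one of its edges crosses the truncating hyperplane. So $Q$ has at most $\phi$ vertices. By Lemma~\ref{lem:progress}, Steps~1 and~2 make $O(nd)$ probes in all, Step~3 makes at most $\phi(nT+2n)$, and finding bisectors takes $O(ndb)$ queries. The total is
\[
O(ndb+\phi\,n\log N).
\]
Theorem~\ref{thm:slice} gives $\phi\le3n$. If no four sites lie on a circle, then Lemma~\ref{lem:generic} applies to every $Z$ and gives $\phi\le4$. Note also that $\log_2N\le db$. For a large enough $\lambda'$, the probability that any probe violates Lemma~\ref{lem:bisector} is at most $1/(2N)$.

The faces of $\Sigma$ can be listed by linear programming, by tightening one more inequality in each face already found. As there are at most $3n$ faces, this takes polynomial time, and it yields the vertices of $Q$. All other work is linear algebra and linear programming on data of polynomial length.

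Finally, one more linear program finds a tuple $t\in\mathcal A$ with each $t_i$ interior to $V_i$. Every facet of $V_i$ lies on the bisector of $t_i$ and some $t_j$, so the Voronoi cell of $t_i$ lies in $V_i$. These cells cover $\R^d$, so they equal the $V_i$. This proves our main theorem.

\begin{theorem}\label{thm:main}
Let $S\subseteq\{0,\dots,2^L-1\}^d$ have $n\le N$ sites. With probability at least $1-1/N$, Bob can clone $V(S)$ exactly, in time polynomial in $n$, $d$, and $L$, using
\[
O\bigl(nd(L+\log d)+n^2\log N\bigr)
\]
Type-3 queries. If no four sites lie on a circle, he uses $O(nd(L+\log d))$ queries. He also obtains a labeled point set with diagram $V(S)$, which is $S$ whenever that set is unique.
\end{theorem}

\subsection{A Lower Bound}

Let $2\le n\le2^{dL-1}$, and choose distinct sites $s_1,\dots,s_n$ uniformly at random. There are at least $2^{dL}\cdot2^{(dL-1)(n-1)}$ choices. A labeled diagram and the site $s_1$ determine all other sites by reflection, so each diagram arises from at most $2^{dL}$ choices. For each setting of its random bits, an algorithm making $q$ queries has at most $n^q$ possible outputs. It therefore succeeds with probability at most $n^q2^{-(dL-1)(n-1)}$.

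\begin{theorem}\label{thm:lb}
For $2\le n\le2^{dL-1}$, cloning $V(S)$ with probability $2/3$ requires $\Omega(ndL/\log n)$ Type-3 queries in the worst case.
\end{theorem}

\section{Approximate Distance Query Probes}

Let $D(x)$ be the distance from $x$ to $S$. Alice now responds with $f(x)$, where $f$ is an arbitrary fixed function with $D\le f\le cD$, and Bob knows $c$. No labels are given. For fixed $d$ the problem is easy: Bob refines a quadtree, discarding a cube when the response at its center exceeds $c$ times its diameter. Our interest is in the dependence on $d$.

In this section $\poly$ denotes a quantity bounded by a fixed polynomial in $N$, $d$, and $L$, independent of $c$. Time is counted in operations on real numbers.

\paragraph{Overview of Our Algorithm.}
Bob runs a Metropolis walk whose stationary density is about $f^{-d}$. When $f=D$, the rays of Lemma~\ref{lem:cut} give paths of low congestion from known sites to unknown ones. Passing from $D$ to $f$ raises the congestion by a factor of at most $c^d$. The analysis uses the method of canonical paths and flows~\cite{Sin}.

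We make two reductions. First, Bob adds a site $s_0=(-1,\dots,-1)$ of his own, replacing $f(x)$ by $\min(f(x),|x-s_0|)$ and increasing $n$ and $N$ by one. So the set $Z$ of sites he has located is nonempty. Second, a lattice point $z$ is a site exactly when $f(z)=0$. By also querying the lattice point nearest to $x$, Bob can therefore assume that $f(x)=D(x)$ whenever $D(x)<1/2$.

\paragraph{The Walk.}
For a point $x$ with $D(x)\ge1/4$, let $Q(x)$ be the largest dyadic cube that contains $x$ and has diameter at most $D(x)/d$. Let $\sigma_0$ be its side when $D(x)=1/4$. Let $R$ be the least power of two with $R\ge4dN^22^L$. The states of the walk are the dyadic cubes in $[-R,R]^d$ with side at least $\sigma_0$. For a cube $Q$ with center $z$ and side $\sigma$, put
\[
r(Q)=f(z)+\sigma\sqrt d,\qquad\pi(Q)=\frac{\sigma^d}{\omega\,r(Q)^d},
\]
where $\omega$ is the area of the unit sphere.

With probability $1/2$ the walk stays where it is. Otherwise it proposes one of $2d+2$ equally likely moves: to an equal cube across one of the $2d$ facets, to the parent, or to a uniformly random child. It accepts the proposed cube $Q'$, if this is a state, with probability $\min(1,(r(Q)/r(Q'))^d)$. Its transition matrix $P$ is reversible for $\pi$, and the edge $QQ'$ has conductance
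\begin{equation}\label{eq:cond}
\kappa(Q,Q')=\pi(Q)P(Q,Q')=\frac{\min(\sigma,\sigma')^d}{(4d+4)\,\omega\,\max(r(Q),r(Q'))^d}.
\end{equation}
For all $x\in Q$ we have $r(Q)\ge D(x)+\sigma_0/2$. Integrating in polar coordinates around each site, we find that the cubes of any one size have total weight at most
\[
n\int_0^{2R\sqrt d}\frac{t^{d-1}\,dt}{(t+\sigma_0/2)^d}\le n\ln\bigl(1+4R\sqrt d/\sigma_0\bigr).
\]
So the total weight $\Pi=\sum_Q\pi(Q)$ is at most $\poly$.

In one \emph{trial}, Bob picks $i\in Z$ and a unit vector $\theta$ uniformly at random, and starts the walk at $Q(s_i+\theta/4)$. After $t$ steps, he tests whether the lattice point nearest the center of the current cube is a new site.

\begin{lemma}\label{lem:trial}
For a suitable $t=c^d\poly$, if some site is missing from $Z$, then a trial finds a new site with probability at least $1/\poly$.
\end{lemma}
\begin{proof}
Let $G$ be the event that the ray from $s_i$ in direction $\theta$ leaves $V_i$ at a point $p$ with $|p-s_i|\le R/2$, and that $j=\nxt(i,\theta)\notin Z$. For a unit vector $e$, we have $\Pr[|\ip{e}{\theta}|\le\epsilon]\le\epsilon\sqrt d$. Taking $\epsilon=1/(4N^2\sqrt d)$ shows that the ray leaves $V_i$ at a distance above $R/2$ with probability at most $1/(4N)$. By Lemma~\ref{lem:cut}, then, $\Pr[G]\ge1/(4N)$. We condition on $G$.

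Let $x$ travel from $s_i+\theta/4$ straight to $p$, and then straight toward $s_j$, stopping at distance $1/4$ from $s_j$. Almost surely, the cubes $Q(x)$ trace a path of possible moves. Along each of the two segments $D$ is monotone, and $x$ crosses $O(d^{5/2})$ cubes while $D$ changes by a factor of two. So the path has length at most $\poly$. We erase its loops. Let $\mu$ and $\nu$ be the distributions of its first and last cubes.

We next bound the congestion. Let $Q$ be a cube of side $\sigma$ containing a point $x$ with
\begin{equation}\label{eq:size}
D(x)/(2d)\le\sigma\sqrt d\le D(x)/d .
\end{equation}
Every site is at distance at least $(1-1/d)D(x)$ from $Q$. So the normalized solid angle of $Q$ from any site is at most $2ed\,\sigma^{d-1}/(\omega D(x)^{d-1})$. The first segment lies on a uniform ray from $s_i$. The second is its mirror image in the bisector. Hence, before conditioning, the probability that it ends near a given $s_j$ and meets $Q$ is at most the solid angle of $Q$ from $s_j$. Therefore
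\begin{equation}\label{eq:visit}
\Pr[\text{the path visits }Q\mid G]\le\poly\cdot\frac{\sigma^d}{\omega D(x)^d}.
\end{equation}
Moreover, \eqref{eq:size} gives $r(Q)\le c(1+\frac3{2d})D(x)$, so $r(Q)^d\le5c^dD(x)^d$.

If the path can use an edge $QQ'$, then both cubes satisfy~\eqref{eq:size} at the point $x$ of transition. Applying~\eqref{eq:visit} to the smaller cube and comparing with~\eqref{eq:cond}, we see that the edge is used with probability at most $c^d\poly\cdot\kappa(Q,Q')$. For any function $g$ on the states, Cauchy--Schwarz along the path now gives
\begin{equation}\label{eq:flow}
(\mathbb E_\mu g-\mathbb E_\nu g)^2\le c^d\poly\sum_{QQ'}\kappa(Q,Q')\,(g(Q)-g(Q'))^2=c^d\poly\cdot\ip{g}{(I-P)g}_\pi .
\end{equation}
At the centers of the first and last cubes we have $f=D$, so the factor $c^d$ does not arise for these cubes. Thus~\eqref{eq:visit} gives $\mu,\nu\le B\pi$ for some $B=\poly$.

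Let $g_0=\mu/\pi$ and $g_t=P^tg_0$, so that the walk has distribution $\pi g_t$ after $t$ steps. The operator $P$ is self-adjoint with spectrum in $[0,1]$. For even $t$ it follows that
\[
\ip{g_t}{(I-P)g_t}_\pi\le\frac{\|g_0\|_\pi^2}{2t}\le\frac B{2t},
\qquad
\mathbb E_\mu g_t=\|g_{t/2}\|_\pi^2\ge\frac1\Pi .
\]
By~\eqref{eq:flow}, a suitable even $t=c^d\poly$ gives $\mathbb E_\nu g_t\ge1/(2\Pi)$. Since $\nu\le B\pi$, the walk ends in the support of $\nu$ with probability at least $1/(2B\Pi)$. The center of every cube in that support rounds to a site outside $Z$. Removing the conditioning costs a factor of $4N$.
\end{proof}

Bob repeats trials, and stops after a sufficiently long run of $\poly$ trials without a new site. A union bound over the at most $N$ successive sets $Z$ gives the following.

\begin{theorem}\label{thm:approx}
With probability at least $1-1/N$, Bob can recover $S$ exactly, and hence clone $V(S)$, using $c^d\cdot\poly(N,d,L)$ Type-4 queries and time.
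\end{theorem}

\subsection{Privacy Under Approximate Distances}

The factor $c^d$ cannot be improved by more than $O(c)$.

\begin{theorem}\label{thm:approxlb}
If $2^L\ge4cd^{3/2}$, then cloning $V(S)$ with probability $1/2$ requires at least $c^{d-1}/(2e)-1$ Type-4 queries, even for $n=2$.
\end{theorem}
\begin{proof}
One site is $o=(2^{L-1},\dots,2^{L-1})$, and Bob is told this. The other site, $s$, is the lattice point nearest to $o+2^{L-2}\theta$, for a uniform unit vector $\theta$. The angle between $\theta$ and $s-o$ is at most $1/(cd)$. Alice uses $f(x)=\min(|x-o|,c|x-s|)$.

Call $x$ \emph{revealing} if $c|x-s|<|x-o|$. In that case the angle between $x-o$ and $s-o$ has sine below $1/c$. So the angle $\alpha$ between $x-o$ and $\theta$ has $\sin\alpha\le(1+1/d)/c$. For fixed $x$, the density of $\sin\alpha$ on $[0,1]$ is $t^{d-2}$ times an increasing function of $t$, so $\Pr[\sin\alpha\le t]\le t^{d-1}$. A fixed point is thus revealing with probability at most $ec^{1-d}$.

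Fix Bob's random bits. Until he queries a revealing point, every response is $|x-o|$, so his $q$ queries and his output are determined in advance. A correct diagram determines $s$ by reflection of $o$, and $s$ is revealing. So he succeeds with probability at most $(q+1)ec^{1-d}$.
\end{proof}

\section{Conclusion and Open Problems}

Exact labels give away a finite-precision Voronoi diagram in polynomial time in every dimension, whereas approximate distances do so only when $c^d$ is polynomial. We do not know whether the term $n^2\log N$ in Theorem~\ref{thm:main} is needed for degenerate inputs. Our label-only queries also have norm up to $2^{O(db)}$ and up to $O(ndb)$ bits per coordinate. It would be interesting to know whether a comparable approximate cloning is possible with low-precision queries, within a distance of the data that is polynomial in its diameter and dimension.

\appendix
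\section{Algorithmic Details for Finding a Bisector}

Here we prove Lemma~\ref{lem:bisector}. Let $a$ be the center of the witness for $i$. For $j\ne i$, put $v_j=-\nabla\ell_{ij}/\ell_{ij}(a)$, so that
\[
V_i=\{z:\ip{v_j}{z-a}\le1\text{ for all }j\ne i\}.
\]
The distance from $a$ to the bisector of $s_i$ and $s_j$ is $1/|v_j|$, which lies between $2^{-\beta}$ and $M^{O(1)}$.

\paragraph{The Random Point Is Generic.}
For $j\ne l$ we have $|v_j-v_l|\ge M^{-O(1)}\max(|v_j|,|v_l|)$. If the two vectors are not parallel, this holds because they are multiples of integer vectors of length at most $2^b$, so the sine of their angle is at least $2^{-2b}$. If they point in opposite directions, it is clear. If they point in the same direction, then the two bisectors are parallel and $|s_j-s_l|/2\ge1/2$ apart. So $1/|v_j|$ and $1/|v_l|$ differ by at least $1/2$, while both are at most $M^{O(1)}$.

The probe chooses $x$ from a cubical dyadic grid with $Y$ points per side and spacing $\eta$. For any $v\ne0$, condition on all coordinates of $x$ but the one in which $v$ is largest in absolute value. This shows that $|\ip{v}{x-a}|<\eta\|v\|_\infty/2$ with probability at most $1/Y$. Take $Y\ge M^{\lambda'+3}$ to be a power of $M$, and $\eta=M^{-O(1)}$ small enough for the grid to fit in the ball. By a union bound over $i,j,l$, with probability at least $1-M^{-\lambda'}$,
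\begin{equation}\label{eq:gap}
|\ip{v_j-v_l}{x-a}|\ge\gamma\max(|v_j|,|v_l|)\qquad\text{for all }j\ne l,
\end{equation}
where $\gamma=M^{-O(1)}\le1$ is known to Bob and does not depend on $\beta$.

\paragraph{Locating the Facet.}
Suppose the response at $x$ is not $i$. Let $j$ maximize $\ip{v_j}{x-a}$, and write the maximum as $1/\tau$. Then $0<\tau\le1$ and $\ell_{ij}(x)\le0$, and the segment from $a$ to $x$ reaches the boundary of $V_i$ at $p=a+\tau(x-a)$.

By~\eqref{eq:gap}, $\ip{v_l}{p-a}\le1-\tau\gamma|v_l|$ for all $l\ne i,j$. So in the open ball of radius $\rho=\tau\gamma$ around $p$, the site $s_i$ is strictly closer than every such $s_l$. In this ball the response is $i$ or $j$, according to the side of their bisector. In particular, $i$ and $j$ are adjacent.

A response of $i$ at $a+t(x-a)$ shows that $t\le\tau$, and any other response shows that $t\ge\tau$. Since $\tau\ge2^{-\beta}M^{-O(1)}$, a binary search on the \emph{exponent} of $t$ finds $\tau$ to within a factor of two in $O(\log(\beta+db))$ queries. This gives Bob a number $r\in[\rho/8,\rho/4]$. With $O(db)$ further bisections he finds a point $p'$ within $\epsilon\rho$ of $p$, where $\epsilon=2^{-4b}$.

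\paragraph{Recovering Its Equation.}
Let $\nu$ be the unit vector in the direction of $s_j-s_i$. For $|v|\le2$, the point $p'+rv$ lies in the ball around $p$. A response of $i$ there shows that $\ip{\nu}{v}\le8\epsilon$, and any other response shows that $\ip{\nu}{v}\ge-8\epsilon$.

Bob first runs a knockout tournament among the $2d$ signed coordinate vectors $\pm e_q$, comparing two of them by taking $v$ to be their difference. Distinct values of $\ip{\nu}{\pm e_q}$ differ by at least $2^{-b}>8\epsilon$. So the winner $e$ has $\ip{\nu}{e}=\|\nu\|_\infty\ge1/\sqrt d$.

Next, for each $q$, he bisects on $t\in[-1,1]$ with $v=e_q-te$. A comparison can err only when $t$ is within $8\epsilon\sqrt d\le2^{-2L-2}$ of $\nu_q/\|\nu\|_\infty$. So $O(L)$ queries give this ratio to within $2^{-2L-1}$. It is a fraction with denominator below $2^L$, and continued fractions recover it exactly. Clearing denominators gives the primitive integer normal $g$ of the bisector. The offset $\ip{g}{p}=\ip{g}{s_i+s_j}/2$ is a multiple of $1/2$, and Bob obtains it by rounding $\ip{g}{p'}$.

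Finally, the ball of radius $\rho/(16\sqrt d)$ around $p'+re$ lies in $V_j$. A query at its center gives the label $j$. Shrinking this ball and rounding its center to $\beta+O(db)$ bits gives the new witness. Its center is within distance $1$ of the segment from $a$ to $x$. So over the whole algorithm, witness centers exceed the largest norm of a probe or of the first query by at most $n$, and remain bounded by $M^{O(1)}$. The number of queries is $O(db+\log\beta)$, as claimed. \qed

\end{document}
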